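\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}

\title{Gr\"obner Bases for Pairs of Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
El Maazouz, Pfister and Sturmfels showed that spinor-helicity varieties have quadratic Gr\"obner bases. We determine exactly how far this extends when their two subspaces are replaced by two flags in arbitrary relative position. The prime ideal is always generated by quadrics. It has a quadratic Gr\"obner basis if and only if the coordinate ring is Koszul, and this happens if and only if the relative position avoids a pattern of six dots. The initial ideal is then described by lattice paths.
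\end{abstract}

\section{Introduction}

Consider two flags $V_1 \subset \cdots \subset V_c$ and $W_1 \subset \cdots \subset W_d$ in an $n$-dimensional vector space, and impose lower bounds on the dimensions of the intersections $V_i \cap W_j$. We ask whether the resulting relations among the Pl\"ucker coordinates have a Gr\"obner basis of quadrics. For two subspaces of dimensions $k$ and $n-k$ that meet in dimension at least $k-r$, this is the spinor-helicity variety $\SH(k,n,r)$. Here the answer is yes, by a theorem of El Maazouz, Pfister and Sturmfels \cite[Theorem 2.7]{EPS}. For flags with two steps, both answers occur.

\begin{example}[$c=d=2$] \label{ex:intro}
Take two sets of kinematic data for $n \geq 5$ massless particles. These are $2 \times n$ matrices $\lambda, \tilde\lambda, \mu, \tilde\mu$ of rank two with $\lambda \tilde\lambda^T = \mu \tilde\mu^T = 0$. Require that the row spaces of $\lambda$ and $\mu$ share a nonzero vector, and likewise for $\tilde\lambda$ and $\tilde\mu$. This defines an irreducible subvariety of $\SH(2,n,0)^2 \subset \Gr(2,n)^4$. The two flags are ${\rm rowspace}(\lambda) \subset \ker(\tilde\lambda)$ and ${\rm rowspace}(\mu) \subset \ker(\tilde\mu)$. Their relative position is recorded by the table
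\begin{equation} \label{eq:table}
\begin{pmatrix} 1 & 0 & 1 \\ 0 & n-4 & 0 \\ 1 & 0 & 1 \end{pmatrix}.
\end{equation}
For $n=5$, the prime ideal has a Gr\"obner basis of $82$ quadrics in $40$ unknowns. For $n \geq 6$, it is still generated by quadrics, but the coordinate ring is not Koszul. No term order and no linear change of coordinates will then give a quadratic Gr\"obner basis.
\end{example}

We work over an algebraically closed field $K$ of any characteristic. A \emph{table} is a matrix $M = (m_{ab})$ of format $(c+1) \times (d+1)$, where $c,d \geq 1$, whose entries are nonnegative integers with sum $n$, and which has no zero row or column. Let $k_i$ be the sum of the first $i$ rows and $l_j$ the sum of the first $j$ columns, and put $r_{ij} = \sum_{a \leq i,\, b \leq j} m_{ab}$. Our object of study is
\begin{equation} \label{eq:XM}
X_M \,=\, \bigl\{ (V_\bullet, W_\bullet) \in \Fl(k_1,\ldots,k_c;n) \times \Fl(l_1,\ldots,l_d;n) \,:\, \dim(V_i \cap W_j) \geq r_{ij} \ \text{for all } i,j \bigr\}.
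\end{equation}
The varieties $X_M$ are precisely the closures of the $\GL_n$-orbits on pairs of flags \cite[Section 2.1]{Mag}. Our main result, Theorem \ref{thm:main}, says that the table \eqref{eq:table} with $n=6$ is, in a precise sense, the only obstruction to a quadratic Gr\"obner basis for $X_M$.

Besides \cite{EPS}, the closest earlier work is Taylor's straightening law for row-convex tableaux \cite{Tay}. It gives quadratic Gr\"obner bases for configurations in which each subspace is spanned by a block of consecutive rows of a generic matrix. Spinor-helicity varieties have such a parametrization, but the variety in Example \ref{ex:intro} does not. We replace blocks of rows by intervals with \emph{real} endpoints. Any three of our intervals can be rounded to blocks, and this suffices for Buchberger's criterion. The exchange relations and diagonal monomials that we use go back to classical straightening and to \cite{Tay}.

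The fibers of $X_M$ over either flag variety are Schubert varieties. Their coordinate rings are always Koszul, by work of Inamdar--Mehta \cite{IM} and Bezrukavnikov \cite{Bez}; see \cite[Section 3.5]{BK}. Our obstruction therefore appears only when both flags move. In characteristic zero, the graded pieces of the coordinate ring of $X_M$ are dual to Kostant--Kumar modules. Path models and presentations for these individual modules are given in \cite{KRV} and \cite{GRV}.

Here is an outline. Section \ref{sec2} introduces the quadrics and states the classification. In Section~\ref{sec3} we derive a Gr\"obner basis from a system of real intervals, and in Section \ref{sec4} we construct these intervals. Section \ref{sec5} shows that the coordinate ring fails to be Koszul in all remaining cases. In Section \ref{sec6} we prove that our quadrics generate the prime ideal for every table.

\section{Two Flags and their Tables} \label{sec2}

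Let $T$ be an index set for the $c+d$ subspaces $V_i$ and $W_j$. We call its elements \emph{types}. The subspace of type $s$ is denoted by $F_s$, its dimension by $n_s$, and its Pl\"ucker coordinates by $p^s_I$ for $I \in \binom{[n]}{n_s}$. The polynomial ring $S$ in all these unknowns is graded by $\mathbb{N}^T$. We write $\II_M \subset S$ for the multihomogeneous prime ideal of $X_M$, and $R_M = S/\II_M$. Let $r(s,t)$ be the dimension of $F_s \cap F_t$ on the dense orbit in $X_M$. This is one of the numbers $r_{ij}$ if $s$ and $t$ belong to different flags, and it is $\min(n_s,n_t)$ otherwise.

\begin{remark}[Extension] \label{rmk:ext}
Forgetting some subspaces is a proper equivariant map, so it takes orbit closures onto orbit closures. Hence, if subspaces $F_s$ of dimension $n_s$ are given for some of the types, and they satisfy $\dim(F_s \cap F_t) \geq r(s,t)$, then they extend to a point of $X_M$.
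\end{remark}

Fix types $s,t$, possibly equal, and a monomial $p^s_I p^t_J$. Choose disjoint subsets $G \subseteq I$ and $H \subseteq J$ with
\begin{equation} \label{eq:size}
|G| + |H| \,>\, n_s + n_t - r(s,t).
\end{equation}
Antisymmetrizing over the indices in $G \cup H$ gives the \emph{Garnir quadric}
\begin{equation} \label{eq:garnir}
\sum \pm\, p^s_{(I \setminus G) \cup G'} \; p^t_{(J \setminus H) \cup H'}.
\end{equation}
The sum runs over all partitions $G' \sqcup H' = G \sqcup H$ with $|G'| = |G|$. The signs are those of the shuffles, and coordinates with a repeated index are zero. On $X_M$, the expression \eqref{eq:garnir} is an alternating multilinear form in $|G|+|H|$ linear functionals on $F_s+F_t$. It vanishes by \eqref{eq:size}. Let $\QQ_M \subseteq \II_M$ be the ideal generated by all Garnir quadrics. By multilinearity, $\QQ_M$ is stable under $\GL_n$. The quadrics with $s=t$ generate the Pl\"ucker ideal of $\Gr(n_s,n)$; see \cite[Chapter 14]{MS}.

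\begin{lemma} \label{lem:radical}
The radical of $\QQ_M$ is $\II_M$.
\end{lemma}

\begin{proof}
Consider a zero $(p^s)_{s \in T}$ of $\QQ_M$ in affine space. Each nonzero $p^s$ is the Pl\"ucker vector of a subspace $F_s$. Suppose that $\dim(F_s \cap F_t) < r(s,t)$. After a change of basis, $F_s$ and $F_t$ are the coordinate subspaces indexed by sets $I$ and $J$. Then $G = I$ and $H = J \setminus I$ satisfy \eqref{eq:size}, and \eqref{eq:garnir} has exactly one nonzero term. This is a contradiction. By Remark \ref{rmk:ext}, our subspaces extend to a point of $X_M$. Each $p^s$ is a scalar multiple, possibly zero, of the corresponding Pl\"ucker vector of that point. Hence $(p^s)_{s \in T}$ is a zero of $\II_M$.
\end{proof}

We need three combinatorial notions. A \emph{quincunx} in $M$ is a way of cutting $M$ into nine blocks, by two horizontal and two vertical lines, so that the block sums are at least
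\[
\begin{pmatrix} 1 & 0 & 1 \\ 0 & 2 & 0 \\ 1 & 0 & 1 \end{pmatrix}.
\]

An \emph{interval model} for $M$ is a collection of real intervals $\Theta_s = [\theta_s, \theta_s + n_s]$, one for each type, with the following properties. No two of the numbers $\theta_s$ differ by an integer, the intervals within each flag are nested, and
\begin{equation} \label{eq:model}
r(s,t) \,=\, \max \bigl( \,\lceil\, |\Theta_s \cap \Theta_t|\, \rceil ,\ n_s + n_t - n \bigr) \qquad \text{for all } s,t \in T.
\end{equation}
Here $|\cdot|$ denotes length. For two types in the same flag, \eqref{eq:model} follows from the nesting.

Given an interval model, we represent the unknown $p^s_I$ by the lattice path
\[
h^s_I(x) \,=\, \theta_s + |I \cap [x]|, \qquad x = 0,1,\ldots,n.
\]
It climbs from one endpoint of $\Theta_s$ to the other. For $s \neq t$, the difference $h^s_I - h^t_J$ is never zero. We call $p^s_I p^t_J$ a \emph{tangled pair} if this difference changes sign at least twice. For $s=t$, we call the pair tangled if the difference takes both a positive and a negative value. This means that $I$ and $J$ are incomparable in Young's lattice.

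Recall that $R_M$ is \emph{Koszul} if $K$ has a linear free resolution over $R_M$ in the total grading.

\begin{theorem} \label{thm:main}
The following are equivalent for a table $M$.
\begin{enumerate}
\item[(1)] The prime ideal $\II_M$ has a quadratic Gr\"obner basis for some term order.
\item[(2)] The coordinate ring $R_M$ is Koszul.
\item[(3)] The table $M$ has no quincunx.
\item[(4)] The table $M$ has an interval model.
\end{enumerate}
Every interval model gives a term order for which the initial ideal of $\II_M$ is generated by the tangled pairs.
\end{theorem}

The implication (1)$\Rightarrow$(2) holds for all standard graded algebras \cite{CDR}. The rest of the theorem is proved in Propositions \ref{prop:GB}, \ref{prop:model} and \ref{prop:obstruction}.

\begin{example}[$c=d=1$]
Consider $\SH(k,n,r)$, where $0 \leq r \leq k$ and $2k \leq n+r$. We have $k_1 = k$, $l_1 = n-k$ and $r_{11} = k-r$. The intervals $[0,k]$ and $[r+\frac12,\, n-k+r+\frac12]$ form a model. A mixed pair $(I,J)$ is untangled if and only if $|I \cap [x]| - |J \cap [x]| \leq r$ for all $x$. Equivalently, $j_\nu \leq i_{r+\nu}$ for $1 \leq \nu \leq k-r$. This is the tableau condition for comparability in the poset $\mathcal{P}_{k,n,r}$ of \cite{EPS}. We thus recover the initial ideal in \cite[Theorem 2.7]{EPS}.
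\end{example}

\begin{example}[$n=5$] \label{ex:five}
The table \eqref{eq:table} has the following model, listed in the order $V_1,V_2,W_1,W_2$:
\[
[0,2], \qquad [-\tfrac12, \tfrac52], \qquad [\tfrac74, \tfrac{15}{4}], \qquad [\tfrac54, \tfrac{17}{4}].
\]
The four mixed overlaps $\frac14, \frac34, \frac34, \frac54$ round up to $r_{11} = r_{12} = r_{21} = 1$ and $r_{22}=2$. There are $5$ tangled pairs in each Grassmannian, $25$ further pairs in each flag, and $5+1+1+5$ between the two flags. These are the $82$ initial monomials in Example \ref{ex:intro}.
\end{example}

\begin{corollary}
Every $\II_M$ has a quadratic Gr\"obner basis if $n \leq 5$ or $c=1$ or $d=1$. For complete flags, $M$ is the matrix of a permutation $w \in S_n$. Then $\II_M$ has a quadratic Gr\"obner basis if and only if $w$ avoids the $32$ patterns $\sigma \in S_6$ for which $\{\sigma(3),\sigma(4)\} = \{3,4\}$ and exactly one of $\sigma(1), \sigma(2)$ is at most $2$.
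\end{corollary}

\begin{proof}
A quincunx requires three rows, three columns and $n \geq 6$. In a permutation matrix, it amounts to two central entries and one entry in each corner. These form the listed patterns.
\end{proof}

\section{Lattice Paths and Gr\"obner Bases} \label{sec3}

Fix an interval model. We write $\Theta_s < \Theta_t$ if each endpoint of $\Theta_s$ is smaller than the corresponding endpoint of $\Theta_t$. Two intervals are either nested or related by $<$. To the unknown with path $h$ we assign the weight vector
\[
\bigl( \, h(1)^2,\ h(2)^2,\ \ldots,\ h(n)^2,\ (h(1) + \cdots + h(n))^2 \,\bigr) \,\in\, \mathbb{R}^{n+1}.
\]
The weight of a monomial is the sum of the weights of its factors. Our term order first compares total degrees. Among monomials of equal degree, the one with the lexicographically \emph{smaller} weight is \emph{larger}. Remaining ties are broken by any fixed term order.

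\begin{lemma} \label{lem:initial}
Every tangled pair is the initial monomial of a quadric in $\QQ_M$.
\end{lemma}

\begin{proof}
Let $p^s_I p^t_J$ be tangled. In the quadrics below, every other term $p^s_{I'} p^t_{J'}$ has the same multiset of indices, so $h^s_{I'} + h^t_{J'} = h^s_I + h^t_J$. Put $D = h^s_I - h^t_J$ and $D' = h^s_{I'} - h^t_{J'}$. Comparing the $x$th coordinates of the two weights then amounts to comparing $|D(x)|$ with $|D'(x)|$.

Suppose that $s=t$. Hodge's straightening law \cite[Section 4]{BV} writes $p^s_I p^s_J$, modulo the Pl\"ucker ideal, as a linear combination of monomials $p^s_{I'} p^s_{J'}$ where $I'$ is strictly below both $I$ and $J$ in Young's lattice. Thus $h^s_{I'} \geq \max(h^s_I, h^s_J)$, which gives $|D'| \geq |D|$. The sum of the values of $h^s_{I'}$ strictly exceeds that of $h^s_I$ and that of $h^s_J$, so the last weight coordinate increases strictly. Hence $p^s_I p^s_J$ is the initial monomial.

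Now let $s \neq t$, say $\theta_s < \theta_t$. Let $a$ be the first time at which $D$ is positive, and let $b$ be the first later time at which $D$ is negative. Then $0 < D(a) < 1$ and $D(b) = D(a)-1$. There are two cases.
\begin{itemize}
\item If $\Theta_s < \Theta_t$, take $G = I \cap [1,a]$ and $H = J \cap (a,n]$. Then $|G|+|H| = n_t + \lceil \theta_t - \theta_s \rceil$, while \eqref{eq:model} gives $r(s,t) \geq n_s - \lfloor \theta_t - \theta_s \rfloor$.
\item If $\Theta_s \supset \Theta_t$, take $G = I \setminus (a,b]$ and $H = J \cap (a,b]$. Then $|G|+|H| = n_s + D(a) - D(b) = n_s+1$, while $r(s,t) = n_t$.
\end{itemize}
In both cases \eqref{eq:size} holds, and we use the Garnir quadric \eqref{eq:garnir}. The term with $G' = G$ is $\pm p^s_I p^t_J$. For every other nonzero term, the sets $I \setminus I' \subseteq G$ and $I' \setminus I \subseteq H$ are nonempty. Let $x$ be the least element of their union. Then $D'$ agrees with $D$ before time $x$.

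If $x \in I \setminus I'$, then $x$ is an element of $G$ that is smaller than some element of $H$, so $x \leq a$. Hence $D(x) < 1$ and $D'(x) = D(x)-2$. If $x \in I' \setminus I$, then we are in the second case and $a < x \leq b$. Hence $D(x) > -1$ and $D'(x) = D(x)+2$. Either way $|D'(x)| > |D(x)|$, so $p^s_I p^t_J$ is the initial monomial.
\end{proof}

Adding one constant to all $\theta_s$ changes neither \eqref{eq:model} nor the tangled pairs. We use this freedom to round three intervals at a time.

\begin{lemma} \label{lem:round}
Let $T' \subseteq T$ consist of at most three types. After a suitable translation of the model, the following hold for the types in $T'$, where $o_s = \lfloor \theta_s \rfloor$.
\begin{enumerate}
\item[(a)] The intervals $[o_s, o_s+n_s]$ and $[o_t,o_t+n_t]$ overlap in length $\lceil\, |\Theta_s \cap \Theta_t| \,\rceil$.
\item[(b)] The interval for which $\theta_s$ has the largest fractional part is not the middle member of a chain of three nested intervals.
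\end{enumerate}
\end{lemma}

\begin{proof}
Rounding preserves weak inequalities between endpoints, so (a) always holds for nested intervals. If $\Theta_s < \Theta_t$, then (a) holds provided that $\theta_s$ has a smaller fractional part than $\theta_t$. Indeed, in that case $o_t - o_s = \lfloor \theta_t - \theta_s \rfloor$, and both numbers in (a) equal $\max(0,\, n_s - o_t + o_s)$.

If the intervals form a chain, we translate so that the outermost one has the largest fractional part. Otherwise (b) is automatic, and one of the flags contributes exactly one type $t$ to $T'$. Every pair that is not nested involves $t$. We cannot have $\Theta_s < \Theta_t < \Theta_{s'}$, since $\Theta_s$ and $\Theta_{s'}$ are nested. It therefore suffices to give $\theta_t$ either the largest or the smallest fractional part.
\end{proof}

Call a monomial \emph{standard} if it is not divisible by a tangled pair.

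\begin{lemma} \label{lem:indep}
The standard monomials of degree at most $3$ are linearly independent modulo $\II_M$.
\end{lemma}

\begin{proof}
Fix a multidegree, and apply Lemma \ref{lem:round} to the set $T'$ of types that occur in it. Let $(z_{\nu x})$ be a generic matrix with $n$ columns, whose rows are indexed by a large range of integers $\nu$. For $s \in T'$, let $F_s$ be spanned by the rows $o_s+1, \ldots, o_s+n_s$. By (a) and \eqref{eq:model}, we have $\dim(F_s \cap F_t) \geq r(s,t)$. By Remark \ref{rmk:ext}, substituting the corresponding minors for the $p^s_I$ kills every element of $\II_M$ in our multidegree.

In a diagonal term order, the minor for $p^s_I$ has the initial monomial $\prod_{x \in I} z_{\lfloor h^s_I(x) \rfloor,\, x}$. This records the up steps of the rounded path $\lfloor h^s_I \rfloor$. The starting points of the paths are fixed by the multidegree. Hence the initial monomial of a product of minors determines how many of the rounded paths use each edge of the lattice, whether up or flat. It suffices to recover a standard monomial from these numbers.

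The paths of equal type in a standard monomial form a chain. We separate them by shifting them upwards by $0, \epsilon, 2\epsilon$, from lowest to highest, where $\epsilon > 0$ is tiny. We now have at most three paths with distinct fractional parts. Their endpoints depend only on the multidegree, and any two of them cross at most once. Let $h$ be the path with the largest fractional part. Whenever another path has the same integer part as $h$, it lies below $h$. By (b), at least one of the following applies.
\begin{itemize}
\item No path starts below $h$ and ends above $h$. Then no path crosses $h$ upwards. So $\lfloor h \rfloor$ leaves each of its vertices by an up step whenever some rounded path does. This determines $h$ from its starting point.
\item No path starts above $h$ and ends below $h$. Then no path crosses $h$ downwards. So $\lfloor h \rfloor$ enters each of its vertices by a flat step whenever some rounded path does. This determines $h$ from its endpoint.
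\end{itemize}
Delete $h$ and repeat. For at most two paths, one of these two cases always applies.
\end{proof}

\begin{proposition} \label{prop:GB}
If $M$ has an interval model, then the quadrics in Lemma \ref{lem:initial} form a Gr\"obner basis of $\II_M$. In particular, $\II_M = \QQ_M$.
\end{proposition}

\begin{proof}
Let $\mathcal{G}$ consist of one such quadric for each tangled pair. If two initial monomials are not coprime, then their S-polynomial is a cubic. Its remainder modulo $\mathcal{G}$ lies in $\II_M$ and is a combination of standard monomials, so it is zero by Lemma \ref{lem:indep}. By Buchberger's criterion, $\mathcal{G}$ is a Gr\"obner basis of $\langle \mathcal{G} \rangle$. This ideal is radical, because tangled pairs are squarefree. Lemma \ref{lem:indep} also shows that every quadric in $\II_M$ reduces to zero modulo $\mathcal{G}$. Hence $\langle \mathcal{G} \rangle = \QQ_M$, and Lemma~\ref{lem:radical} completes the proof.
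\end{proof}

\section{Interval Models} \label{sec4}

The goal of this section is the following result.

\begin{proposition} \label{prop:model}
Every table without a quincunx has an interval model.
\end{proposition}

We picture $M$ as a set of $n$ dots, with $m_{ab}$ dots in row $a$ and column $b$. Row $1$ is in the north and column $1$ is in the west. A quincunx exists if and only if some two dots have a dot strictly northwest of both, and likewise in the other three diagonal directions.

A \emph{grid point} $(i,j) \in [c] \times [d]$ stands for the cut after row $i$ and column $j$. It divides the dots into four quadrants, of sizes
\[
|{\rm NW}| = r_{ij}, \quad |{\rm NE}| = k_i - r_{ij}, \quad |{\rm SW}| = l_j - r_{ij}, \quad |{\rm SE}| = n - k_i - l_j + r_{ij}.
\]
Let $\UU$ be the set of grid points for which NW and SE are occupied, and let $\LL$ be the set of those for which NE and SW are occupied. Outside $\UU$ we have $r_{ij} = \max(0,k_i+l_j-n)$. Outside $\LL$ we have $r_{ij} = \min(k_i,l_j)$.

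For a dot $P$, let $v_P(i)$ be $1$ if $P$ lies in the first $i$ rows, and $0$ otherwise. Define $w_P(j)$ in the same way for columns. Given real parameters $\gamma, \alpha_P, \beta_P$, we set
\begin{equation} \label{eq:delta}
\delta(i,j) \,=\, \gamma + \sum_P \bigl(v_P(i) - \alpha_P\bigr)\bigl(w_P(j) - \beta_P\bigr).
\end{equation}

\begin{lemma} \label{lem:delta}
Suppose that all $\alpha_P$ and $\beta_P$ lie in $[0,1]$, and that
\[
\delta > 0 \ \text{ on } \LL, \qquad -|{\rm NE}| - |{\rm SW}| < \delta < 1 \ \text{ on } \UU.
\]
Then $M$ has an interval model.
\end{lemma}

\begin{proof}
Put $a_i = \sum_P \beta_P v_P(i)$ and $b_j = \gamma + \sum_P \alpha_P(\beta_P - w_P(j))$. Then $a_i - b_j = r_{ij} - \delta(i,j)$. We assign the interval $[a_i - k_i, a_i]$ to $V_i$ and the interval $[b_j, b_j + l_j]$ to $W_j$. Within each flag they are nested, because $0 \leq a_{i+1} - a_i \leq k_{i+1} - k_i$ and $0 \leq b_j - b_{j+1} \leq l_{j+1} - l_j$. The inequalities on $\delta$ are strict. After a small generic perturbation of the parameters, keeping $\alpha_P$ and $\beta_P$ in $[0,1]$, no two left endpoints differ by an integer.

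The intervals of $V_i$ and $W_j$ overlap in length
\[
\max \bigl( 0,\ \min( k_i,\ l_j,\ r_{ij} - \delta,\ k_i + l_j - r_{ij} + \delta ) \bigr).
\]
This is at most $r_{ij}$: on $\LL$ because $\delta > 0$, and elsewhere because $r_{ij} = \min(k_i,l_j)$. That proves \eqref{eq:model} outside $\UU$. On $\UU$, all four arguments of the minimum exceed $r_{ij}-1$. Hence the length rounds up to $r_{ij}$, and \eqref{eq:model} holds there as well.
\end{proof}

Call a dot \emph{interior} if there are dots strictly to its northwest, northeast, southwest and southeast.

\begin{proof}[Proof of Proposition \ref{prop:model}]
We choose the parameters in \eqref{eq:delta} in four steps.

\smallskip
\emph{Step 1: dots that are not interior.} For such a dot $P$, pick an empty direction and choose $(\alpha_P,\beta_P)$ as follows. The summand of $P$ in \eqref{eq:delta} is zero except in the case shown.
\[
\begin{array}{c|cccc}
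\text{empty direction} & {\rm NW} & {\rm SE} & {\rm NE} & {\rm SW} \\ \hline
(\alpha_P,\beta_P) & (1,1) & (0,0) & (1,0) & (0,1) \\
\text{summand} & +1 \text{ if } P \in {\rm SE} & +1 \text{ if } P \in {\rm NW} & -1 \text{ if } P \in {\rm SW} & -1 \text{ if } P \in {\rm NE}
\end{array}
\]
If the summand is nonzero at $(i,j)$, then the quadrant of $(i,j)$ opposite to $P$ is empty. So no summand $+1$ occurs on $\UU$, and no summand $-1$ occurs on $\LL$. Let $\delta^*$ be $\gamma$ plus the summands of the interior dots, and let $e(i,j)$ count the interior dots in ${\rm NE} \cup {\rm SW}$. By Lemma \ref{lem:delta}, it remains to choose $\gamma$, and parameters in $[0,1]$ for the interior dots, so that
\begin{equation} \label{eq:goal}
\delta^* > 0 \ \text{ on } \LL, \qquad -e < \delta^* < 1 \ \text{ on } \UU.
\end{equation}
If there are no interior dots, take $\gamma = \frac12$. From now on, suppose there are $N \geq 1$ of them.

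\smallskip
\emph{Step 2: a coarser grid.} Two interior dots in the same row or column would give a quincunx. So each interior dot $P$ has a rank $\xi_P \in [N]$ from north to south and a rank $\eta_P \in [N]$ from west to east. We map $(i,j)$ to the point $(x,y) \in \{0,\ldots,N\}^2$ that counts the interior dots in the first $i$ rows and in the first $j$ columns. This map is onto, and $\delta^*$ depends only on $(x,y)$.

Say that $(x,y)$ \emph{sees} NW if some grid point over it has an occupied NW quadrant, and similarly for the other directions. A direction that is seen remains so when $(x,y)$ moves away from it. For instance, seeing NE persists when $x$ increases or $y$ decreases. Let $\Omega$ be the set of points that see all four directions. It has three properties.
\begin{enumerate}
\item[(i)] For each interior dot $P$, the four points in $\{\xi_P-1,\xi_P\} \times \{\eta_P-1,\eta_P\}$ lie in $\Omega$.
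\item[(ii)] For each $x$, the set $\{y : (x,y) \in \Omega\}$ is a nonempty interval.
\item[(iii)] A rectangle with all four corners in $\Omega$ encloses at most one interior dot.
\end{enumerate}
For (i), use the four corners of the cell of $P$. Property (ii) follows from (i) and the persistence just noted. In (iii), the dots seen outwards from the four corners would form a quincunx with any two enclosed dots.

\smallskip
\emph{Step 3: solving on $\Omega$.} Let $g(x,y)$ be the number of interior dots with $\xi_P \leq x$ and $\eta_P \leq y$. View $\Omega$ as the edge set of a bipartite graph on the values of $x$ and the values of $y$. We claim that the alternating sum of $g$ around a cycle of length $2t$ has absolute value at most $t-1$.

For $t=2$ this is (iii). For $t \geq 3$, take the least $y$ on the cycle. Let $x$ and $x'$ be its neighbors, and let $y_1$ and $y_1'$ be their other neighbors. We may assume that $y < y_1 < y_1'$. By (ii), the edge $(x',y_1)$ is a chord. It splits the cycle into cycles of lengths $4$ and $2t-2$. Their alternating sums add up to that of the given cycle, so the claim follows by induction.

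Now consider the following inequalities in unknowns $u_x$ and $u'_y$, where $\epsilon = 1/(2N+2)$:
\[
\epsilon \,\leq\, g(x,y) - u_x - u'_y \,\leq\, 1-\epsilon \qquad \text{for } (x,y) \in \Omega.
\]
These are difference constraints on the numbers $u_x$ and $-u'_y$. Such a system is solvable when its constraint digraph has no cycle of negative weight \cite[Theorem 8.2]{Sch}. A directed cycle of length $2t$ has weight $t - 2t\epsilon$ plus an alternating sum of $g$, which is zero for $t=1$. By the claim, this weight is at least $1 - 2t\epsilon \geq 0$. Hence a solution exists.

Set $\beta_P = u_{\xi_P} - u_{\xi_P-1}$ and $\alpha_P = u'_{\eta_P} - u'_{\eta_P-1}$. For a suitable $\gamma$ we get $\delta^*(x,y) = g(x,y) - u_x - u'_y$. Thus $0 < \delta^* < 1$ on $\Omega$. Moreover,
\begin{equation} \label{eq:step}
\delta^*(x,\eta_P) - \delta^*(x,\eta_P-1) \,=\,
\begin{cases} 1-\alpha_P & \text{if } \xi_P \leq x, \\ -\alpha_P & \text{if } \xi_P > x. \end{cases}
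\end{equation}
By (i), both of these numbers have absolute value less than $1$. Therefore $0 < \alpha_P < 1$. In the same way, $0 < \beta_P < 1$.

\smallskip
\emph{Step 4: points outside $\Omega$.} Let $(i,j)$ lie over $(x,y) \notin \Omega$, and let $[y^-,y^+]$ be the interval in (ii). Rotating the table by $180$ degrees, and replacing $\alpha_P,\beta_P$ by $1-\alpha_P, 1-\beta_P$, preserves the situation. We may thus assume that $y > y^+$. The point $(x,y^++1)$ sees NW and SW, so it fails to see NE or SE. The same direction is then unseen from $(x,y)$. We walk from $(x,y^+)$ to $(x,y)$, passing the interior dots $P$ with $y^+ < \eta_P \leq y$.

Suppose that $(x,y^++1)$ does not see NE. Then $(i,j) \notin \LL$. Each dot $P$ that we pass has $\xi_P > x$, since $(\xi_P,\eta_P)$ does see NE. So $P$ lies in the SW quadrant of $(i,j)$, and the increment \eqref{eq:step} lies between $-1$ and $0$. Hence $-e < \delta^* < 1$ at $(i,j)$.

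Suppose that $(x,y^++1)$ does not see SE. Then $(i,j) \notin \UU$. Each dot $P$ that we pass has $\xi_P \leq x$, since $(\xi_P,\eta_P)$ does see SE. So the increments are positive, and $\delta^* > 0$ at $(i,j)$. This establishes \eqref{eq:goal}.
\end{proof}

\begin{remark}[Integer endpoints do not suffice]
A table with an interior dot never comes from blocks of consecutive rows of a generic matrix, as in \cite{Tay}. Suppose it did. At the four corners of the cell $(a,b)$ of that dot, all quadrants are occupied. So the blocks for $V_i$ and $W_j$ share exactly $r_{ij} > 0$ rows and are not nested. The blocks within each flag are nested, so the same flag comes first at all four corners. There $r_{ij}$ is a function of $i$ plus a function of $j$, which forces $m_{ab} = 0$. Example \ref{ex:five} has one interior dot. The block diagonal permutations $1 \oplus 321 \oplus \cdots \oplus 321 \oplus 1$ have arbitrarily many, and they have no quincunx.
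\end{remark}

\section{The Quincunx Obstruction} \label{sec5}

We use a theorem of Avramov, Conca and Iyengar \cite[Theorem 3.1]{ACI1}, \cite[Theorem 5.1]{ACI2}; see also \cite{Mas}. If $S/\II$ is Koszul and $\II$ contains no linear form, then $\II$ is minimally generated by quadrics $f_1,f_2,\ldots$, and the module of syzygies among them is generated by the linear syzygies together with the Koszul syzygies $f_\mu \varepsilon_\nu - f_\nu \varepsilon_\mu$. Here $\varepsilon_\nu$ is the basis vector that maps to $f_\nu$.

\begin{proposition} \label{prop:obstruction}
If $M$ has a quincunx, then $R_M$ is not Koszul.
\end{proposition}

\begin{proof}
Suppose that $R_M$ is Koszul. The cuts of the quincunx select four subspaces $V \subset V'$ and $W \subset W'$. Their Pl\"ucker coordinates $p,p',q,q'$ generate an algebra retract of $R_M$. This retract is Koszul, because its ${\rm Tor}(K,K)$ is a direct summand of that of $R_M$. By Remark \ref{rmk:ext}, we may thus assume that $M$ has format $3 \times 3$, with
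\begin{equation} \label{eq:quin}
m_{11},\, m_{13},\, m_{31},\, m_{33} \,\geq\, 1 \qquad \text{and} \qquad m_{22} \geq 2.
\end{equation}
Put $E = [l_1]$ and $E' = [l_2]$. Let $\KK$ be the space of bilinear forms in $(p,p')$ that lie in $\II_M$. We define two spaces of bilinear forms that are spanned by monomials:
\begin{align*}
N_1 &= {\rm span} \{\, p_I p'_J \,:\, |I \cap E| < r_{11} \ \text{ or } \ |J \cap E| < r_{21} \,\}, \\
N_2 &= {\rm span} \{\, p_I p'_J \,:\, |I \cap E'| < r_{12} \ \text{ or } \ |J \cap E'| < r_{22} \,\}.
\end{align*}
We shall deduce from the Koszul property that
\begin{equation} \label{eq:distrib}
\KK \cap (N_1 + N_2) \,\subseteq\, (\KK \cap N_1) + (\KK \cap N_2),
\end{equation}
and then we show that \eqref{eq:distrib} is false.

Let $\mathcal{Y}$ be the set of pairs of nonzero Pl\"ucker vectors $(q,q')$ of flags $W \subset W'$. This is a single $\GL_n$-orbit. Let $y_0 \in \mathcal{Y}$ be the point with $q_E = q'_{E'} = 1$ and all other coordinates zero. Choose a multihomogeneous basis $\{f_\nu\}$ for the quadrics in $\II_M$. Let $\mathcal{F}$ be the finite-dimensional $\GL_n$-module of all vectors $\sum g_\nu \varepsilon_\nu$ such that $g_\nu \in K[p,p']$ and each $g_\nu f_\nu$ is bilinear in $(p,p')$. For $g \in \mathcal{F} \otimes K[q,q']$, we set
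\[
\pi(g) \,= \sum_{\nu \,:\, f_\nu \in \KK} g_\nu(y_0)\, f_\nu \ \in\, \KK.
\]
The inclusion \eqref{eq:distrib} is the combination of the next two claims.

\smallskip
\emph{Claim 1: every $\kappa \in \KK \cap (N_1+N_2)$ equals $\pi(g)$ for some syzygy $g \in \mathcal{F} \otimes K[q,q']$.}
For $y \in \mathcal{Y}$, let $\Phi_y$ be the linear map on $\mathcal{F}$ that substitutes $y$ for $(q,q')$ in $\sum g_\nu f_\nu$. If $|I \cap E| < r_{11}$, then the Garnir quadric of $p_I q_E$ with $G = I \setminus E$ and $H = E$ specializes at $y_0$ to $\pm p_I$. The other three conditions that define $N_1$ and $N_2$ are treated alike. Hence $\kappa$ is in the image of $\Phi_{y_0}$ in two ways: once using only the $f_\nu$ in $\KK$, and once using none of them. Their difference is a vector $g^0 \in \ker \Phi_{y_0}$ with $\pi(g^0) = \kappa$.

By equivariance, the rank of $\Phi_y$ is constant on $\mathcal{Y}$. Cramer's rule, applied to a largest nonzero minor of $\Phi_{y_0}$, thus gives $g \in \mathcal{F} \otimes K[q,q']$ with $g(y_0) = g^0$ and $\Phi_y(g(y)) = 0$ for all $y \in \mathcal{Y}$. So $\sum g_\nu f_\nu$ is a bilinear form in $(p,p')$ with coefficients in $\II_M \cap K[q,q']$. That ideal is generated by the $f_\nu$ in $K[q,q']$. By correcting the corresponding coordinates of $g$, we obtain a syzygy. This does not change $\pi(g)$.

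\smallskip
\emph{Claim 2: every syzygy $g \in \mathcal{F} \otimes K[q,q']$ satisfies $\pi(g) \in (\KK \cap N_1) + (\KK \cap N_2)$.}
Write $g$ as a sum of monomial multiples of multihomogeneous linear syzygies and Koszul syzygies, with all summands in $\mathcal{F} \otimes K[q,q']$. A summand contributes to $\pi(g)$ only if its generator involves some $f_\nu \in \KK$. In that case the monomial lies in $K[q,q']$, and it becomes a scalar at $y_0$. So we may assume that $g$ is such a generator.

If $g$ is a Koszul syzygy, then it pairs a quadric in $\KK$ with a quadric in $\II_M \cap K[q,q']$. The latter vanishes at $y_0$, so $\pi(g) = 0$. If $g$ is a linear syzygy, then it is trilinear in $(p,p',q)$ or in $(p,p',q')$. Consider the first case and substitute $y_0$ into $\sum g_\nu f_\nu = 0$. This expresses $\pi(g)$ through specializations of quadrics in $\II_M$ that are bilinear in $(p,q)$ or in $(p',q)$. A quadric of the first kind becomes a linear form in $p$. By Remark \ref{rmk:ext}, that form vanishes on every coordinate subspace whose index set $I$ satisfies $|I \cap E| \geq r_{11}$. Hence it involves only the $p_I$ with $|I \cap E| < r_{11}$. The analogous statement holds for $p'$, and therefore $\pi(g) \in N_1$. In the second case, the same argument gives $\pi(g) \in N_2$. This proves Claim 2, and with it \eqref{eq:distrib}.

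\smallskip
We now violate \eqref{eq:distrib}. The sets $E$, $E' \setminus E$ and $[n] \setminus E'$ have the column sums of $M$ as their sizes. By \eqref{eq:quin}, there are disjoint subsets $Z,Y \subset [n]$ that meet them in the following numbers of elements:
\[
\begin{array}{c|ccc}
 & E & E' \setminus E & [n] \setminus E' \\ \hline
Z & m_{11}-1 & m_{12}+1 & m_{13}-1 \\
Y & m_{21}+2 & m_{22}-2 & m_{23}+2
\end{array}
\]
We have $|Z| = k_1-1$ and $|Z \cup Y| = k_2+1$. Hence $\KK$ contains the incidence relation
\[
\kappa \,=\, \sum_{a \in Y} \pm\, p_{Z \cup \{a\}} \; p'_{Z \cup (Y \setminus \{a\})}.
\]
Let $p_I p'_J$ be the term indexed by $a$, and let $\chi,\chi' \in \{0,1\}$ indicate whether $a \in E$ and whether $a \in E'$. Then
\[
|I \cap E| = r_{11} - 1 + \chi, \quad |J \cap E| = r_{21} + 1 - \chi, \quad |I \cap E'| = r_{12} + \chi', \quad |J \cap E'| = r_{22} - \chi'.
\]
So this term lies in $N_1$ exactly when $a \notin E$, and it lies in $N_2$ exactly when $a \in E'$. It follows that $\kappa$ lies in $N_1+N_2$, but neither in $N_1$ nor in $N_2$.

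The spaces $\KK$, $N_1$ and $N_2$ are graded by the weights of the diagonal torus in $\GL_n$. The monomials with the weight of $\kappa$ are exactly the terms of $\kappa$. Restrict them to flags $K^Z \subset V \subset V' \subset K^{Z \cup Y}$. They become the products $\pm x_a x'_a$ for a point $x$ on a hyperplane $x'$ in $K^Y$. The only linear relation among these is $\sum x_a x'_a = 0$. So $\kappa$ spans its weight space in $\KK$. Now \eqref{eq:distrib} implies that $\kappa \in N_1$ or $\kappa \in N_2$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{example}[$n=6$]
For the table \eqref{eq:table}, we have $E = \{1,2\}$ and $E' = \{1,2,3,4\}$. Taking $Z = \{3\}$ and $Y = \{1,2,5,6\}$ gives
\[
\kappa \,=\, p_{31}\, p'_{3256} - p_{32}\, p'_{3156} + p_{35}\, p'_{3126} - p_{36}\, p'_{3125}.
\]
The first two terms vanish if $\dim(V' \cap K^{E'}) \geq 3$. The last two vanish if $V \cap K^E \neq 0$. Neither condition alone kills all four terms.
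\end{example}

\section{Quadratic Generators} \label{sec6}

Although a quincunx rules out a quadratic Gr\"obner basis, it creates no ideal generators of higher degree. We deduce this from our Gr\"obner bases by the Frobenius splitting method. We use the theorem of Mehta and Ramanathan that, in positive characteristic, a product of two flag varieties has a splitting that is compatible with all diagonal orbit closures; see \cite{MR} and \cite[Section 2.3]{BK}.

\begin{theorem} \label{thm:quadrics}
For every table $M$, the prime ideal $\II_M$ is generated by the Garnir quadrics \eqref{eq:garnir}.
\end{theorem}

\begin{proof}
Fix a grid point $(i,j)$. The single condition $\dim(V_i \cap W_j) \geq r_{ij}$ defines an irreducible $\GL_n$-stable subvariety of the product of flag varieties. It equals $X_{M(i,j)}$ for some table $M(i,j)$. Writing $x_+ = \max(x,0)$, the rank numbers of that table are
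\begin{equation} \label{eq:basic}
r'_{ab} \,=\, \max \bigl( 0,\ \ k_a + l_b - n,\ \ r_{ij} - (k_i-k_a)_+ - (l_j-l_b)_+ \bigr).
\end{equation}
Indeed, these are lower bounds for $\dim(V_a \cap W_b)$. They are attained when $V_a$ is spanned by the $k_a$ consecutive rows of a generic matrix that end in row $\min(k_a,k_i)$, and $W_b$ by the $l_b$ consecutive rows that start in row $k_i - r_{ij} + (l_j-l_b)_+ + 1$.

Suppose that $M(i,j)$ has a quincunx. At the four corners of the central block, the quadrants NW and SE are occupied, so the maximum in \eqref{eq:basic} is attained by the third expression. This is a function of $a$ plus a function of $b$. Hence the central block sums to zero, a contradiction. By Propositions \ref{prop:model} and \ref{prop:GB}, we have $\II_{M(i,j)} = \QQ_{M(i,j)}$. Since $r'_{ab} \leq r_{ab}$, with equality at $(i,j)$, we obtain
\[
\QQ_M \,=\, \sum_{i,j} \QQ_{M(i,j)} \,=\, \sum_{i,j} \II_{M(i,j)}.
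\]
By Lemma \ref{lem:radical}, it remains to show that this ideal is radical.

First let $K$ have characteristic $\ell > 0$. Every summand contains the ideal of the product of flag varieties, so we may work in the coordinate ring $A$ of that product. Its graded piece $A_{\bf a}$ is the space of all sections of the line bundle $\mathcal{O}({\bf a})$; see \cite[Chapter 3]{BK}. The splitting induces additive maps $\sigma : A_{\ell {\bf a}} \to A_{\bf a}$ with $\sigma(f^\ell) = f$. These maps preserve the image of each $\II_{M(i,j)}$, and hence that of $\QQ_M$. So $f^\ell \in \QQ_M$ implies $f \in \QQ_M$ for all multihomogeneous $f$. Thus $\QQ_M$ is radical.

Now let $K$ have characteristic zero. The Garnir quadrics have integer coefficients that do not depend on $K$. If $\QQ_M$ is not radical over $K$, then it is not radical over $\mathbb{Q}$. So there is a form $f$ with integer coefficients such that $f \notin \QQ_M$ and $f^2 \in \QQ_M$. Both statements are conditions on the ranks of integer matrices, and they persist modulo all large primes. This contradicts the previous paragraph.
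\end{proof}

\end{document}
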